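\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\ID}{I_{\Delta}}
\newcommand{\JD}{J_{\Delta}}
\newcommand{\TC}{\tilde{C}_2}

\begin{document}

\title[A short construction of equivariant invariants]{A short construction of the invariants\\ derived from the equivariant linking pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lescop associated invariants $\CQ(M,\KK)$ and $\tilde z_n(M,\KK)$ with a closed oriented $3$-manifold $M$ of first Betti number one and a framed knot $\KK$ that generates its first homology modulo torsion. We give a short self-contained proof of their existence and invariance, based on an extension lemma, a trace computation and Stokes' theorem.

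The theorem on $\CQ$ is obtained as stated. So is the theorem on $\tilde z_n$ when $n=1$ or when the Alexander polynomial is trivial. In all the other cases, we show that the latter theorem fails as stated, and we prove it after adding the graphs with loops to the sum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Axelrod and Singer \cite{AS} and Kontsevich \cite{Ko} expressed the perturbative expansion of Chern--Simons theory by integrals over configuration spaces, indexed by trivalent graphs. The resulting invariants were developed by Bott and Cattaneo \cite{BC}, Kuperberg and Thurston \cite{KT} and Lescop \cite{L04}. Equivariant versions, in which the edges carry rational functions, are due to March\'e \cite{Ma} for the theta graph and to Lescop in general.

Lescop's article \cite{L11} defines these versions by two theorems. Its Theorem~1.2 defines the equivariant cube $\CQ(M,\KK)$, and is proved in Sections 2--5 and 12 of \cite{L10}. Its Theorem~2.4 defines the series $\tilde z_n(M,\KK)$, and the proof given in \cite{L11} rests on those sections and on the framing correction of \cite{L04}. The construction is translated into differential forms in \cite{L13}.

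\subsection{Introduction to the results}

We prove both theorems, the second with a necessary correction, without using any of the lemmas of these articles. They are Theorems~\ref{thmQ} and~\ref{thmz} below. Three things make the proof short.
\begin{itemize}
\item No chain is built by hand. One extension lemma, applied to the knot exterior and to a $5$-dimensional model independent of $M$, produces the dual forms. Their denominators and their normalisation are then evident.
\item Their boundary values involve one unknown rational function. It is a Lefschetz number, which we compute without bases or linking matrices.
\item All the choices are changed at once, in a single application of Stokes' theorem. No transversality is needed for homotopies, and a count of degrees replaces the regularity conditions near the knot.
\end{itemize}

The correction is the following. The sum in \cite[Theorem 2.4]{L11} runs over graphs without loops. The last step in the proof of \cite[Lemma 2.12]{L11} cancels a face where a double edge collapses against the face obtained by reversing the two edges. One of these edges carries the bead $\JD=t\Delta'/\Delta$. The reversal changes the sign of the intersection, but also the sign of this bead, since $\JD(t^{-1})=-\JD(t)$. So the two terms add up. They are cancelled, through the IHX relation, by a graph with a loop. Allowing loops removes this special case from the proof. It changes nothing when $n=1$ or $\Delta=1$, and the appendix shows that the sum without loops is not an invariant in any other case.

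Several ideas below are borrowed. The chains and their boundary conditions are Lescop's, and so is the use of a surface dual to $K$ to find $\JD$ \cite[Section 4]{L10}; see \cite{Wa,KS} for other approaches to this function. The reflection in Lemma~\ref{lemfaces} is Kontsevich's, and the use of a connection for the framing correction comes from \cite{AS,BC}. Loops occur in \cite{AS}. Cattaneo and Shimizu \cite{CS} used them to repair a similar gap for acyclic local systems, and Kodani and Liu \cite{KL} treated all degrees in that setting.

\subsection{Conventions}

We put the outward normal first to orient boundaries, the normal bundle first to coorient submanifolds, and the base first to orient bundles. The \emph{mass} of a $2$-form on a surface is its integral. Homology has real coefficients, $\Lambda=\RR[t^{\pm1}]$ and $S^1=\RR/\ZZ$.

Let $M$ be a closed connected oriented $3$-manifold, and let $\KK$ be a framed knot $K$ such that $H_1(M;\ZZ)/\mathrm{Torsion}=\ZZ[K]$. Let $\tilde M$ be the infinite cyclic cover, on which $K$ acts by $\theta_M$. Classically \cite{Mi}, $H_0(\tilde M)\cong H_2(\tilde M)\cong\Lambda/(t-1)$, $H_3(\tilde M)=0$, and $H_1(\tilde M)$ is a torsion module. Its order $\Delta$ and its annihilator $\delta$ are taken in $\QQ[t^{\pm1}]$, with $\Delta(1)=\delta(1)=1$ and $\Delta(t^{-1})=\Delta(t)$. (In \cite{L11}, $\delta$ is made symmetric by a power of $t^{1/2}$, which does not affect the invariants.) Set
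$$\JD=\frac{t\Delta'(t)}{\Delta(t)},\qquad \ID=\frac{1+t}{1-t}+\JD .$$
Both functions change sign when $t$ is inverted.

Let $C_2(M)$ be obtained from $M^2$ by blowing up the diagonal, that is by replacing it with its unit normal bundle. Its boundary is the unit tangent bundle $ST(M)$. The cover $\tilde M^2/(\theta_M,\theta_M)$ of $M^2$ induces a cover $\TC(M)$, with deck transformation $\theta(u,v)=(\theta_Mu,v)$. We identify $ST(M)$ with its lift over the diagonal of $\tilde M^2$. For $N\subset M$, the parts over $N^2$ are $C_2(N)$ and $\TC(N)$.

The variable $t$ acts by $\theta_*$ on chains and on compactly supported forms. An \emph{equivariant form} is a compactly supported form on the cover, divided by a nonzero element of $\Lambda$, its \emph{denominator}. It pulls back under a map $\sigma$ to the cover as
$$\sigma^\sharp\omega=\sum_k t^k(\theta^k\sigma)^*\omega ,$$
extended $\RR(t)$-linearly, and integrals are understood in this sense. Note that $(\theta^{-1}\sigma)^\sharp=t\,\sigma^\sharp$.

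A trivialisation $\tau$ of $TM$ induces a map $\tau\colon ST(M)\to S^2$. The preimage of $X$ over $N\subset M$ is denoted by $s_\tau(N;X)$. The integer $p_1(\tau)$ is the Pontrjagin number, relative to $\tau$, of a $4$-manifold of signature zero bounded by $M$. We call $\tau$ \emph{adapted} if it sends the oriented tangent direction of $K$ to a constant $W\in S^2$ and induces the framing of $\KK$.

\subsection{The statement for $\CQ(M,\KK)$}

Let $\tilde K\colon\RR\to\tilde M$ lift $K$, and let $A(K)\subset\TC(M)$ be the closure of the annulus of pairs $(\tilde K(a),\tilde K(a+b))$ with $0<b<1$.

\begin{theorem}\label{thmQ}
Let $\tau$ be adapted. Let $X_1,X_2,X_3$ be distinct points of $S^2\setminus\{\pm W\}$, and let $K_1,K_2,K_3$ be disjoint parallels of $\KK$ on the boundary of a tubular neighbourhood. There are transverse rational $4$-chains $G_1,G_2,G_3$ of $\TC(M)$ such that
\begin{equation}\label{eqbM}
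\partial G_e=(t-1)\delta\,\bigl(s_\tau(M;X_e)-\ID\,ST(M)_{|K_e}\bigr)
\end{equation}
and $\langle G_e,\theta^kA(K)\rangle=0$ for all $k$. For any such chains, and with $xyz=1$,
$$\CQ(M,\KK)=\frac{\sum_{i,j}\langle G_1,\theta^{-i}G_2,\theta^{-j}G_3\rangle\,y^iz^j}{(x-1)(y-1)(z-1)\delta(x)\delta(y)\delta(z)}-\frac{p_1(\tau)}4$$
depends only on the isotopy class of $\KK$, and not on the orientation of $K$. It is invariant under the permutations of $x,y,z$ and under their simultaneous inversion, and $\delta(x)\delta(y)\delta(z)\CQ(M,\KK)$ is a Laurent polynomial over $\QQ$.
\end{theorem}

\section{Construction of the equivariant cube}

\subsection{Propagators}

Let $\hat\CC=\CC\cup\{\infty\}$. Write a tubular neighbourhood of $K$ as
$$T=\{w\in\hat\CC;\ |w|\ge1/2\}\times S^1,$$
so that $K=\{5\}\times S^1$ has the product framing and the parallels under consideration are $K_e=\{q_e\}\times S^1$ with $|q_e|=1$. This parametrisation is unique up to ambient isotopy, so we may keep it fixed in the proofs of invariance. Extend $w$ to a smooth map $g\colon M\to\hat\CC$ with $|g|<1/2$ outside $T$. Set
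$$r=|g|,\qquad M_a=\{r\le a\},\qquad E=M_2,\qquad \bar r(u,v)=\max(r(u),r(v)).$$
Let $f\colon M\to S^1$ extend the projection of $\{r\ge1\}$ to $S^1$, and let $\tilde f\colon\tilde M\to\RR$ lift it.

A trivialisation is \emph{standard} if it is $S^1$-invariant on $\{r\ge1\}$ and agrees with that of $\CC\times\RR$ on $\{1\le r\le6\}$. It is then adapted. Standard trivialisations exist, because the two homotopy classes of trivialisations over $T$ are exchanged by a map $M\to S^1\to SO(3)$.

Fix $n\ge1$ and a smooth function $\chi\colon\RR\to[0,1]$ equal to $1$ near $[0,\infty[$ and to $0$ near $]-\infty,-1/n]$. Let $\pi(u,v)\in S^2$ be the direction of
\begin{equation}\label{eqpi}
\Bigl(\chi\bigl(r(v)-r(u)\bigr)g(v)-\chi\bigl(r(u)-r(v)\bigr)g(u),\ \tilde f(v)-\tilde f(u)\Bigr)\in\CC\times\RR .
\end{equation}
The first component vanishes only if $g(u)=g(v)$. Hence $\pi$ is a smooth map near the part $\{2\le\bar r\le5\}$ of $\TC(M)$. It equals a standard $\tau$ on $ST(M)$, and it is vertical on the other lifts of $ST(M)$. If a form $\mu$ on $S^2$ vanishes near the poles, then $\pi^*\mu$ has compact support in this part.

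\begin{definition}
Let $\mu$ be a real $2$-form of mass one on $S^2$. Let $\kappa$ be a $2$-form on $\hat\CC$ with coefficients in $\RR(t)$ and support in $\{|w|>1/2\}$; its pull-backs to $M$ and $ST(M)$ are also denoted by $\kappa$.

A \emph{propagator of $M$} is a closed equivariant $2$-form on $\TC(M)$ whose integral over $A(K)$ is zero and which restricts to $\tau^*\mu-\kappa$ over the diagonal, for an adapted $\tau$.

A \emph{propagator of $E$} is a closed equivariant $2$-form on $\TC(E)$, with denominator $\delta$, which equals $\pi^*\mu$ near $\{\bar r=2\}$ and restricts to $\tau^*\mu-\kappa$ over the diagonal. Here $\tau$ is standard, $\mu$ vanishes near the poles, and $\kappa$ is supported in $\{1/2<|w|<2\}$.
\end{definition}

\subsection{On the extension of closed forms}

Let $P$ be a closed manifold with an infinite cyclic cover that is trivialised over a closed submanifold $D$. Let $O\subset P$ be open, and set $O'=O\setminus D$. With tildes for the covers, there is an exact sequence
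\begin{equation}\label{eqexact}
H^{k-1}_c(O\cap D)\otimes\Lambda\longrightarrow H^k_c(\tilde O')\longrightarrow H^k_c(\tilde O).
\end{equation}
Blow up $D$. A \emph{boundary value} $\beta$ is a closed compactly supported $2$-form on the frontier of $\tilde O'$, given as a germ along the frontier of $O$ and as a restriction along the blown-up locus. The differential of any extension of $\beta$ defines a class in $H^3_c(\tilde O')$, which vanishes exactly when $\beta$ has a closed compactly supported extension. For $k=3$, the first arrow of \eqref{eqexact} maps a form to the obstruction of its pull-back to the blown-up locus. Exactness therefore gives the following lemma.

\begin{lemma}\label{lemext}
If $0\ne\lambda\in\Lambda$ annihilates $H^3_c(\tilde O)$, then there is a class $[\kappa]$ in $H^2_c(O\cap D)\otimes\lambda^{-1}\Lambda$ such that $\beta-\kappa$ has a closed extension with denominator $\lambda$.\qed
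\end{lemma}

\begin{lemma}\label{lemhom}
Let $D$ be the diagonal of $P=M^2$.
\begin{enumerate}
\item If $O=\mathring E^2$, then $H^2_c(O\cap D)=\RR$, $\delta H^3_c(\tilde O)=0$ and $H^2_c(\tilde O')=0$.
\item If $O=M^2$, then integration over $A(K)$ is injective on $H^2_c(\tilde O')\otimes_\Lambda\RR(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exterior $E$ has the homology of a circle, so $H^1_c(\mathring E)=0$ and $H^2_c(\mathring E)=\RR$. By excision, $H_*(\tilde M,\tilde E)$ is $\RR$ in degree two. A level surface of $\tilde f$ generates both this group and $H_2(\tilde M)$. Thus $H_1(\tilde E)=H_1(\tilde M)$, and the higher homology of $\tilde E$ vanishes.

For $O=\mathring E^2$, the homology of $\tilde O$ is that of $C_*(\tilde E)\otimes_\Lambda C_*(\tilde E)$, where $t$ is inverted in the second factor. Poincar\'e duality and the K\"unneth formula over $\Lambda$ give $H^2_c(\tilde O)=H_4(\tilde O)=0$ and $H^3_c(\tilde O)=H_3(\tilde O)=\mathrm{Tor}(H_1(\tilde E),H_1(\tilde E))$. With \eqref{eqexact}, this proves (1).

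For $O=M^2$, the same formula shows that $H^*_c(\tilde O)$ is torsion. So the space in (2) is spanned by the image of $[df]\in H^1(M)$, whose integral over $A(K)$ is $\pm(1-t)$ by Stokes' theorem.
\end{proof}

\subsection{On the logarithmic derivative of $\Delta$}

The exchange $\iota(u,v)=(v,u)$ conjugates $\theta$ to $\theta^{-1}$, acts as the antipode on $ST(M)$, and maps $A(K)$ to $\pm\theta A(K)$. So if $\omega$ is a propagator of $M$, then $-\iota^*\omega$ is another one, with $\kappa(t)$ replaced by $-\kappa(t^{-1})$.

\begin{lemma}\label{lemtrace}
For any propagator $\omega$ of $M$, the mass of $\kappa$ is $\ID$.
\end{lemma}

\begin{proof}
Let $S$ be a regular level of $\tilde f$, and let $S^\pm\cong S$ be levels just above and below it. Let $N\subset\tilde M$ be the region between $S^+$ and $\theta_MS^-$, and let $a,b\colon H^*(N)\to H^*(S)$ be the restrictions to these two surfaces. Since $H_*(\tilde M)$ is torsion, the Mayer--Vietoris sequence shows that the transpose of $ta-b$ is a square presentation matrix for it. Thus $\det(ta-b)$ is $t-1$, $\Delta$, $t-1$ in degrees $0$, $1$, $2$, up to units of $\Lambda$.

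Take coefficients in $\RR(t)$, and let $\eta\in H^2(S\times S)$ be dual to the diagonal. Every class of $H^2(S\times N)$ is $(1\otimes\Phi)\eta$ for a unique degree-preserving map $\Phi\colon H^*(S)\to H^*(N)$, and likewise with $S^\pm$ in place of $N$. Let $\Phi$ and $\Phi_\pm$ correspond to the pull-backs of $\omega$ to $S\times N$ and $S\times S^\pm$. Then
$$a\Phi=\Phi_+,\qquad b\Phi=t\Phi_-,\qquad \Phi_+-\Phi_-=1 .$$
The second identity holds because $S\times\theta_MS^-=\theta^{-1}(S\times S^-)$. For the third, move a generic $2$-cycle from $S\times S^-$ to $S\times S^+$. It crosses the diagonal of $M^2$ at its intersections with the diagonal of $S^2$, and each crossing contributes, with its sign, the integral $1$ of $\omega$ over a fibre of $ST(M)$.

Hence $\Phi_+=ta(ta-b)^{-1}$, whose trace in each degree is $t\frac d{dt}\log\det(ta-b)$. By the Lefschetz formula, the integral of $\omega$ over the diagonal of $S\times S^+$ is the alternating sum of these traces. Up to an integer, this is $\frac{2t}{t-1}-\JD=1-\ID$. But this diagonal is homotopic to the section of $ST(M)_{|S}$ given by the normal to $S$. So the integral is also the degree of $\tau$ on that section minus the mass of $\kappa$.

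The mass is therefore $\ID+c$, for an integer $c$ that depends only on $S$ and $\tau$. Applying this to $-\iota^*\omega$ gives $\ID-c=\ID+c$.
\end{proof}

\subsection{Existence of propagators}

\begin{proposition}\label{propexist}
Let $\tau$ be standard, let $\mu$ vanish near the poles, and let $\kappa_0$ be a real form of mass one supported in $\{1/2<|w|<2\}$. There is a propagator of $E$ for these data, with $\kappa=\JD\kappa_0$.

For every propagator of $E$, the mass of $\kappa$ is $\JD$, and the propagator extends to a propagator of $M$ with denominator $(t-1)\delta$. Outside $\TC(E)$, the extension is pulled back by a fixed map to a $5$-manifold.
\end{proposition}

\begin{proof}
Apply Lemmas~\ref{lemext} and~\ref{lemhom}(1) to the boundary value made of $\pi^*\mu$ and $\tau^*\mu$. Since $\kappa_0$ spans $H^2_c(\mathring E)$, we get a propagator of $E$ for which $\kappa$ is a multiple of $\kappa_0$. It remains to prove the second paragraph.

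Let $P=\hat\CC^2\times S^1$, $D=\mathrm{diagonal}\times\{0\}$ and $O=\{\max(|w|,|w'|)>2\}\times S^1$. Over $\{\bar r\ge2\}$, the map
$$(u,v)\longmapsto\bigl(g(u),g(v),f(u)-f(v)\bigr)$$
from $M^2$ to $P$ lifts to the blow-ups and to the covers, and $\pi$ and $\tau$ factor through it. The deck transformation of $\tilde O$ is a translation of the factor $\RR$, so $t-1$ annihilates $H^3_c(\tilde O)$. Lemma~\ref{lemext} gives a closed form with denominator $t-1$, which equals $\pi^*\mu$ near the frontier of $O$ and restricts to $\tau^*\mu-\kappa'$ over $D$, for some $\kappa'$ supported in $\{|w|>2\}$.

Pull this form back and glue it to any propagator of $E$. The annulus $A(K)$ maps to a path in the blow-up of $P$, so the result is a propagator of $M$. By Lemma~\ref{lemtrace}, the mass of $\kappa+\kappa'$ is $\ID$.

The same $\kappa'$ serves for the manifold $\hat\CC\times S^1$. There, \eqref{eqpi} defines $\pi$ on all of $\TC(E)$, once $r$ is replaced near $w=0$ by a smooth increasing function of $|w|^2$. So $\pi^*\mu$ is a propagator of $E$ with $\kappa=0$, and the mass of $\kappa'$ is $\frac{1+t}{1-t}$. Returning to $M$, we see that the mass of $\kappa$ is $\JD$.
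\end{proof}

\subsection{Interpolation between two sets of choices}\label{subinter}

Let $(\omega^0_e)_e$ and $(\omega^1_e)_e$ be two finite families of propagators, all of $M$ or all of $E$. The members of the family $(\omega^i_e)_e$ share $\tau^i,f^i,\chi^i$, but have their own forms $\mu^i_e,\kappa^i_e$. Let $s\in[0,1]$, and let $\CV$ be the pull-back of $TM$ to $[0,1]\times M$.

Over $T$, join $\tau^0$ to $\tau^1$ through trivialisations under which the tangent direction of $K$ is constant. This is possible because they induce the same framing. If they are standard, take the homotopy stationary on $\{1\le r\le6\}$, using $\pi_2(SO(3))=0$. We obtain a trivialisation $\tau$ of $\CV$ on a neighbourhood $U$ of
$$L=(\{0,1\}\times M)\cup([0,1]\times T).$$
After shrinking $U$, choose a metric and a metric connection $\nabla$ on $\CV$ for which $\tau$ is orthonormal and parallel. The Pontrjagin form of $\nabla$ satisfies
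\begin{equation}\label{eqpont}
\int_{[0,1]\times M}p_1(\nabla)=p_1(\tau^1)-p_1(\tau^0).
\end{equation}
Let $\nu$ be half the Euler form of the vertical tangent bundle of the sphere bundle $S(\CV)$. It is closed, and odd under the antipode. Over $U$ it equals $\tau^*\mu_0$, where $\mu_0$ is the rotation-invariant form of mass one.

Write $\mu^0_e=\mu_0+d\alpha_e$, $\mu^1_e=\mu^0_e+d\alpha'_e$ and $\kappa^1_e=\kappa^0_e+d\gamma_e$. Since the masses agree, we can give $\alpha'_e$ and $\gamma_e$ the same support conditions and denominators as $\mu^i_e$ and $\kappa^i_e$. Let $\rho$ be a function supported in $U$ and equal to $1$ near $L$. Set
$$\mu_e=\mu^0_e+d(s\alpha'_e),\qquad \kappa_e=\kappa^0_e+d(s\gamma_e),\qquad \nu_e=\nu+d\bigl(\rho\,\tau^*(\alpha_e+s\alpha'_e)\bigr).$$
Then $\nu_e=(s,\tau)^*\mu_e$ near $L$. In the case of $E$, also interpolate $\chi$ and $\tilde f$ linearly, so that $\pi$ depends on $s$.

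\begin{proposition}\label{propinter}
The forms $\omega^0_e$ and $\omega^1_e$ are the ends of a closed equivariant form $\omega_e$, on $[0,1]\times\TC(M)$ or on $[0,1]\times\TC(E)$, that restricts to $\nu_e-\kappa_e$ over the diagonal. In the case of $E$, it has denominator $\delta$ and equals $(s,\pi)^*\mu_e$ near $\{\bar r=2\}$.
\end{proposition}

\begin{proof}
The obstruction lies in $H^3_c(]0,1[\times\tilde O')\cong H^2_c(\tilde O')$. By Lemma~\ref{lemhom}, it is zero for $E$, and for $M$ it is detected over $\RR(t)$ by the integral of the prescribed form over $\partial([0,1]\times A(K))$. The two ends contribute zero by definition. On $[0,1]\times\partial A(K)$ the maps $\tau$ and $g$ depend locally only on $s$, so $\nu_e-\kappa_e$ vanishes there.
\end{proof}

For a finite set $I$ and a vector space $V$, let $\Sigma_I(V)$ be the space of injections $I\to V$ up to translation and dilation. It is open in the sphere of $V^I/V$. We write $\Sigma_{2n}$ when $I=\{1,\dots,2n\}$. An oriented edge $e$ between two distinct elements of $I$ defines a direction map $p_e\colon\Sigma_I(\CV)\to S(\CV)$. The integrals below converge, since these maps extend to the compactification recalled in Subsection~\ref{subconf}.

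\begin{lemma}\label{lemanom}
Let $\Gamma$ be a trivalent graph on $\{1,\dots,2n\}$, with oriented edges and without loops. The integral of $\bigwedge_ep_e^*\nu_e$ along the fibres of $\Sigma_{2n}(\CV)$ is $c_\Gamma\,p_1(\nabla)$, where $c_\Gamma$ depends only on $\Gamma$. For three edges from $1$ to $2$, $c_\Gamma=1/4$.
\end{lemma}

\begin{proof}
Over $U$, the integral is a $4$-form pulled back from $\RR^2$ by $(s,\rho)$, and $\nabla$ is flat. Both sides vanish there. Elsewhere $\nu_e=\nu$. In the splitting defined by $\nabla$, the form $\nu$ at a unit vector is $\mu_0$ plus a fixed multiple of the component of the curvature along that vector. So the integral is a universal $SO(3)$-invariant quadratic form evaluated on the curvature, that is, a universal multiple of $p_1(\nabla)$. This applies to every oriented Euclidean bundle of rank three. Since the vertical tangent bundle is stably isomorphic to the pull-back of that bundle, $[2\nu]^2=p_1$, which gives the value $1/4$.
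\end{proof}

\subsection{From chains to forms}\label{subdual}

Let $C=C_2(M)$ and let $b$ be the cycle \eqref{eqbM}, or let $C=C_2(E)$ and let $b$ be the cycle
\begin{equation}\label{eqbE}
\delta\,\Bigl(\bigl(\pi^{-1}(X_e)\cap\{\bar r=2\}\bigr)+s_\tau(E;X_e)-\JD\,ST(M)_{|K_e}\Bigr),
\end{equation}
where $\tau$ is standard and $X_e$ is not vertical. Each term of $b$ is a preimage of $X_e$ or $q_e$. Replace these points by forms $\mu$ and $\kappa_0$ of mass one concentrated near them. We get a form $\beta$ dual to $b$ in a small neighbourhood of $b$ in $\partial\tilde C$. Up to the factor $(t-1)\delta$ or $\delta$, it is the boundary value prescribed for a propagator with $\kappa=\ID\kappa_0$ or $\kappa=\JD\kappa_0$.

\begin{lemma}\label{lemdual}
The cycle $b$ bounds a rational chain if and only if $\beta$ has a closed compactly supported extension. If $b=\partial H$, if $\mathcal U$ is an open neighbourhood of $H$, and if $\mu$ and $\kappa_0$ are concentrated enough, then the extension can be chosen supported in $\mathcal U$ and dual to $H$ in $\mathcal U$.
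\end{lemma}

\begin{proof}
The space $C$ is a topological manifold with boundary. Lefschetz duality identifies $\partial\colon H_4(\mathcal U,\partial\mathcal U)\to H_3(\partial\mathcal U)$ with the restriction $H^2_c(\mathcal U)\to H^2_c(\partial\mathcal U)$. The case $\mathcal U=\tilde C$ gives the first assertion. In general, a form dual to $H$ restricts to $\beta+d\eta$, with $\eta$ compactly supported in $\partial\mathcal U$. Extend $\eta$ and subtract $d\eta$.
\end{proof}

These forms compute intersection numbers. Indeed, suppose that the preimages of several such chains in a compact space meet only at finitely many transverse interior points. If the neighbourhoods $\mathcal U$ are small, the product of the pulled-back forms is supported in small balls around these points. In each ball, every factor represents the Thom class of the corresponding chain, with its multiplicities. So the integral of the product is the algebraic intersection.

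\subsection{Proof of Theorem~\ref{thmQ}}

For three propagators of $M$ with the same $\tau$, set
$$Q=\int_{C_2(M)}\omega_1(x)\wedge\omega_2(y)\wedge\omega_3(z)-\frac{p_1(\tau)}4 .$$
The three forms are pulled back by one local section of the cover, whose choice is irrelevant because $xyz=1$. By Proposition~\ref{propinter} and Stokes' theorem, the variation of the integral between two sets of choices is
$$\int_{S(\CV)}(\nu_1-\kappa_1(x))\wedge(\nu_2-\kappa_2(y))\wedge(\nu_3-\kappa_3(z)).$$
The $\kappa_e$ are supported over $[0,1]\times T$. There, a product of two $\nu_e$ or of two $\kappa_e$ is pulled back from a $3$-manifold, and vanishes. Only $\nu_1\wedge\nu_2\wedge\nu_3$ remains, so Lemma~\ref{lemanom} and \eqref{eqpont} show that $Q$ is independent of all the choices. By Subsection~\ref{subdual}, any chains $G_e$ as in the theorem give $\CQ(M,\KK)=Q$.

For the propagators of Proposition~\ref{propexist}, the integrand is zero outside $C_2(E)$, so $\delta(x)\delta(y)\delta(z)Q$ is a Laurent polynomial. The choice $\omega_1=\omega_2=\omega_3$ shows that $Q$ is symmetric. Since $\iota$ reverses the orientation of $C_2(M)$, the propagators $-\iota^*\omega_e$ give $Q(x,y,z)=Q(x^{-1},y^{-1},z^{-1})$. Reversing $K$ preserves the set of propagators and inverts $t$, so it preserves $Q$.

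It remains to find the $G_e$. Start from a propagator of $M$ given by Proposition~\ref{propexist}, and join its boundary value to $\tau^*\mu-\ID\kappa_0$ by the form $\nu_e-\kappa_e$ of Subsection~\ref{subinter}. Integration along $s$ writes the difference of these boundary values as $d\eta$, where $\eta$ has denominator $(t-1)\delta$ and restricts to zero on $\partial A(K)$. Adding the differential of an extension of $\eta$ yields a propagator with denominator $(t-1)\delta$ and with the desired boundary value.

By Lemma~\ref{lemdual}, the cycle \eqref{eqbM} bounds a chain. The dual form of this chain differs from the numerator of our propagator by the dual of a real $4$-cycle. Subtracting this cycle kills the intersections with all the $\theta^kA(K)$. The conditions on $G_e$ are linear over $\QQ$, so they also have a rational solution. Finally, the three boundaries have no common point in $C_2(M)$, and a small move in the interior makes the chains transverse.\qed

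\section{Construction of the higher degree invariants}

\subsection{On graphs and on the target spaces}

The space $\CA^h_n(\delta)$ of \cite{L11} is spanned over $\QQ$ by trivalent graphs with $2n$ vertices, loops being allowed. Each vertex carries a cyclic order of its half-edges, and each edge carries an orientation and a \emph{bead} in $\QQ[t^{\pm1},1/\delta]$. The class of a graph is linear in each bead. It is unchanged when an edge is reversed and $t$ is inverted in its bead. It is also unchanged when, at one vertex, each incoming half-edge multiplies its bead by $t$ and each outgoing one multiplies its bead by $t^{-1}$. Finally, one imposes the relation AS, and the relation IHX for a middle edge with bead $1$.

A \emph{labelled graph} is a three-to-one map from the list of half-edges
$$1^-,1^+,\dots,(3n)^-,(3n)^+$$
to the set of vertices $\{1,\dots,2n\}$. The edge $e$ runs from the image of $e^-$ to that of $e^+$. Choose the cyclic orders so that listing the half-edges vertex by vertex gives an even permutation of the above list. Let $\CS^+_n$ be the set of connected labelled graphs, and let $\CS_n$ be the subset of those without loops. Set $N_n=2^{3n}(3n)!\,(2n)!$.

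Let $\CV_1$ be the rank three bundle over $S^4$ with Pontrjagin number $-4$. Choose a metric connection, and define $\nu$ as in Subsection~\ref{subinter}. With all beads equal to $1$, set
\begin{equation}\label{eqxi}
\xi_n=\frac1{N_n}\sum_{\Gamma\in\CS_n}[\Gamma]\int_{\Sigma_{2n}(\CV_1)}\bigwedge_ep_e^*\nu=-\frac4{N_n}\sum_{\Gamma\in\CS_n}c_\Gamma[\Gamma].
\end{equation}
This is the element defined in \cite[Section 1.6]{L04}; in particular, $\xi_1$ is $-1/12$ times the theta graph. The antipode reverses the orientation of $\Sigma_{2n}$ and multiplies the integrand by $(-1)^{3n}$, so $\xi_n=0$ for even $n$.

\subsection{On configuration spaces}\label{subconf}

We use the following facts from \cite{FM,AS}. The space of $2n$ distinct points $m_1,\dots,m_{2n}$ of $M$ is the interior of a compact manifold with corners $C_{2n}(M)$. The maps to $M^{2n}$ and the maps $(m_j,m_k)$ to $C_2(M)$ extend smoothly; we write $p_e$ for the map of an edge $e$ from $j$ to $k\ne j$. The open faces $F_I$ of codimension one are indexed by the sets $I$ of at least two vertices. The face $F_I$ fibres over the space of configurations where exactly the points of $I$ coincide, at some $m\in M$, and its fibre is $\Sigma_I(T_mM)$. On $F_I$, the map $p_e$ is the direction map if both ends of $e$ lie in $I$, and it factors through the base otherwise.

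\subsection{Definition of $\tilde z_n(M,\KK)$}

Choose a standard $\tau$, maps $f$ and $\chi$, disjoint parallels $K_1,\dots,K_{3n}$ and non-vertical vectors $X_1,\dots,X_{3n}$. By Proposition~\ref{propexist} and Lemma~\ref{lemdual}, the cycle \eqref{eqbE} bounds a rational chain $H_e$ of $\TC(E)$. Extend $H_e$ to $\TC(M_4)$ by $\delta\,\pi^{-1}(X_e)$.

For $\Gamma\in\CS^+_n$, let $C_\Gamma$ be the image of $C_{2n}(M)$ in $M^{2n}\times\prod_eC_2(M)$, where $e$ runs over the edges that are not loops. A \emph{solution} is a point of $C_\Gamma$ over $M_4^{2n}$ such that
\begin{itemize}
\item for each edge $e$ that is not a loop, $p_e$ lies in the projection of $H_e$;
\item for each loop $e$, the vertex of $e$ lies on $K_e$.
\end{itemize}
The $H_e$ are in \emph{general position} if, for every $\Gamma$, there are finitely many solutions, each of which lies over $\mathring M_4^{2n}$, involves only interior points of the $4$-cells of the $H_e$ away from the diagonal, and is a transverse intersection.

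The coorientations of the $H_e$ and $K_e$ give each solution a sign. Lift its vertices to $\tilde M$. If $H_e$ has multiplicity $h_k$ at the image under $\theta^k$ of the lifted ends of $e$, give $e$ the bead $\delta^{-1}\sum_kh_kt^k$. Give each loop the bead $-\JD$. The class of the beaded graph is independent of the lifts. Let $I_\Gamma(\{H_e\})$ be the signed sum of these classes. For $\Gamma\in\CS_n$, this is the intersection defined in \cite{L11}.

\begin{theorem}\label{thmz}
\leavevmode
\begin{enumerate}
\item Chains in general position exist for almost every $(X_e)_e$.
\item The sum
$$\tilde z_n(M,\KK,\tau)=\frac1{N_n}\sum_{\Gamma\in\CS^+_n}I_\Gamma(\{H_e\})\in\CA^h_n(\delta)$$
is an invariant of $(M,\KK,\tau)$, and
$$\tilde z_n(M,\KK)=\tilde z_n(M,\KK,\tau)+\frac{p_1(\tau)}4\,\xi_n$$
is an invariant of $(M,\KK)$.
\item If $n=1$ or $\Delta=1$, only the graphs of $\CS_n$ contribute. In every other case, the partial sum over $\CS_n$ depends on the chains $H_e$.
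\end{enumerate}
\end{theorem}

The next subsections prove (1) and (2), and the appendix proves (3).

\subsection{Transversality}\label{subtrans}

Stratify $C_{2n}(M)$ by its open faces of all codimensions, and by the position of each $m_v$ with respect to the $K_e$ and to the tori $\{r=2\}$ and $\{r=4\}$. We shall take chains $H_e$ that meet $\partial\TC(E)$ only along the cycles \eqref{eqbE}. On a given stratum, the condition imposed by an edge $e$ is then of one of three types.

The first type puts a vertex on $K_e$; it comes from a loop or from $ST(M)_{|K_e}$. Since the $K_e$ are disjoint, each such condition accounts for two units of the codimension of the stratum. The second type says that $\tau$, or a branch of $\pi$, takes the value $X_e$. By Sard's theorem, these conditions are jointly transverse on all strata, for all $\Gamma$, for almost every $(X_e)_e$. Fix such a tuple and choose the $H_e$.

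The third type concerns the interior of $C_2(E)$. Choose finitely many vector fields on $C_2(M)$ that span the tangent spaces of this open set and vanish outside it. Move each $H_e$ independently by their flows. By parametric transversality, for almost all small flow times, the conditions of the third type are transverse as well, for the cells of all dimensions.

The total codimension is now at least $6n$. It is larger on the boundary of $C_{2n}(M)$, on the two tori and on the lower-dimensional cells, so no solution lies there. The solutions are thus transverse configurations of distinct points, and by compactness there are finitely many. This proves (1).

\subsection{Proof of invariance}

Take two sets of choices in general position. Replace the chains $H_e/\delta$ by dual propagators of $E$, as in Subsection~\ref{subdual}. Join these by the forms $\omega_e$ of Proposition~\ref{propinter}, and extend $\omega_e$ to $[0,1]\times\TC(M_5)$ by $(s,\pi)^*\mu_e$.

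Let $\Gamma\in\CS^+_n$, and lift the vertices locally to $\tilde M$. Assign the form $-\kappa_e(m_v)$ to a loop $e$ at $v$, and the form $p_e^\sharp\omega_e$ to any other edge $e$. Multiply these forms, and put the coefficient of the $e$-th one as the bead of $e$. Let $\Omega$ be the sum of the results over $\Gamma$, divided by $N_n$. It is a closed $6n$-form on the part of $[0,1]\times C_{2n}(M)$ over $M_5^{2n}$, with values in a finite-dimensional subspace of $\CA^h_n(\delta)\otimes\RR$. Its integrals over $M_4^{2n}$ at $s=0$ and $s=1$ are the two sums $\tilde z^0$ and $\tilde z^1$ to be compared. Write $r_v=r(m_v)$.

\begin{lemma}\label{lemfar}
Where $r_v>4-1/n$, we have $dr_v\wedge\Omega=0$ and $ds\wedge\Omega=0$.
\end{lemma}

\begin{proof}
By continuity, we may work near a configuration of distinct points. Let $I$ be the smallest set of vertices that contains $v$ and, with any $j$, every $k$ such that $r_k>r_j-1/n$. There are only $2n$ vertices, so $r_j>2$ for $j\in I$. In particular, a graph with a loop at a vertex of $I$ contributes zero.

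Let $Y$ be the manifold of the tuples $(s,(m_j)_{j\in I})$ with all $r_j>2$, modulo simultaneous rotation of the factor $S^1$. Its dimension is $3|I|$. The form of an edge with both ends in $I$ is a $2$-form pulled back from $Y$. If an edge has only one end $j$ in $I$, the first component of \eqref{eqpi} is $\pm g(m_j)$. Its form then lies in the ideal generated by $ds$ and $d\arg g(m_j)$, which are $1$-forms on $Y$. Each of the $3|I|$ half-edges at $I$ thus contributes one degree on $Y$. One more $1$-form of $Y$, such as $dr_v$ or $ds$, annihilates the product.
\end{proof}

Let $\varphi=\prod_vh(r_v)$, where $h$ is smooth, equal to $1$ on $[0,4-\frac1{2n}]$ and to $0$ on $[4,\infty]$. By the lemma, $\varphi\Omega$ is a closed form on $[0,1]\times C_{2n}(M)$, and the factor $\varphi$ does not change the integrals at $s=0$ and $s=1$. Stokes' theorem gives
\begin{equation}\label{eqstokes}
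\tilde z^1-\tilde z^0=\sum_I\int_{[0,1]\times F_I}\varphi\,\Omega .
\end{equation}

On $F_I$, use the same lift for all the vertices of $I$. An edge between two distinct vertices of $I$ then carries $\nu_e-\kappa_e$. Expand the products. In each term, call an edge \emph{angular} if it carries $\nu_e$. Angular edges have bead $1$. The function $\varphi$ and the forms of all the other edges come from the base of $[0,1]\times F_I$.

\begin{lemma}\label{lemfaces}
In \eqref{eqstokes}, the terms in which some vertex of $I$ has fewer than three angular edges sum to zero.
\end{lemma}

\begin{proof}
Suppose first that some $v\in I$ has no angular edge, or that it has exactly one and $|I|\ge3$. The integrand is then pulled back from a manifold of smaller dimension, obtained by forgetting the position of $v$ in the fibre, or its distance to its angular neighbour. So it vanishes.

Suppose next that $|I|=2$ and that there is exactly one angular edge $e$. Let $a,b,c,d$ be the other half-edges at $I$, with $a$ the first in the list. Keep $e$ and $a$ in place, and choose which of $b,c,d$ shares the vertex of $a$. This groups the terms in threes. The three terms have the same forms, because any other edge with both ends in $I$ carries its $-\kappa$, \emph{whether or not it is a loop}. The three graphs differ by cyclic, hence even, permutations of $b,c,d$, so their sum is an IHX relation.

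In the remaining terms, every vertex of $I$ has at least two angular edges. Let $v$ be the first one with exactly two, $a$ and $b$, whose other ends are $j$ and $k$, possibly equal. Exchange the half of $a$ at $v$ with the half of $b$ at $k$, and the half of $a$ at $j$ with the half of $b$ at $v$. This is an involution on these terms. It preserves the class of the beaded graph, because the permutation is even and $a$ and $b$ have bead $1$. The reflection
$$m_v\longmapsto m_j+m_k-m_v$$
of $\Sigma_I(T_mM)$ is defined outside a set of measure zero. It reverses the orientation and exchanges the two integrands, so the two integrals cancel.
\end{proof}

\subsection{The dependence on the trivialisation}

The graphs are connected. So in the terms of \eqref{eqstokes} that are left, $I$ contains all the vertices, all the edges are angular, and $\Gamma\in\CS_n$. Here $[0,1]\times F_I=\Sigma_{2n}(\CV)$ as oriented manifolds, and $\varphi=1$ on the support of $p_1(\nabla)$. Lemma~\ref{lemanom}, \eqref{eqpont} and \eqref{eqxi} give
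$$\tilde z^1-\tilde z^0=-\frac{p_1(\tau^1)-p_1(\tau^0)}4\,\xi_n .$$
Changing $\tau$ in a ball shows that $\xi_n$ is rational, and part (2) of Theorem~\ref{thmz} is proved.

\section*{Appendix: The contribution of the graphs with loops}

We prove part (3) of Theorem~\ref{thmz}. The bead of the edge attached to a loop can be multiplied by $t$ without changing the class, so it may be replaced by its value at $t=1$.

If $\Delta=1$, the loops have bead zero. If $n=1$, a graph with loops is a dumbbell, and its coefficient is the intersection of a torus $K_a\times K_b$ with the projection of $H_c$. Slide $K_a$ and $K_b$ radially to $\{r=3\}$. There, $\pi$ has rank at most one on the torus, so the intersection is zero.

Now let $n\ge2$ and $\Delta\ne1$. By part (2), it suffices to show that the sum $\mathcal L$ of the $I_\Gamma$ over the graphs with loops depends on the chains. We shall add small spheres to $H_3,\dots,H_{3n}$.

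\medskip\noindent\emph{The spheres.}
Let $\Gamma_0$ be the necklace made of a bivalent vertex $o$ and $n-1$ double edges, joined cyclically by $n$ simple edges. Orient its edges and label them from $3$ to $3n$, with $3$ and $4$ at $o$. Choose a base configuration of its vertices in $\mathring E$ with $m_o\in K_1$, and disjoint small balls $B_v$ around its points. Arrange that the balls miss the $K_e$, except that $B_o$ meets $K_1$.

Let the pair of ends of each edge $e\ge4$ lie on a small $4$-sphere $Z_e$ in the product of the two corresponding balls. Likewise, let that of the edge $3$ be the centre of a small $5$-disc $D_3$, and set $Z_3=\partial D_3$. We can arrange that the base configuration is the only solution of
$$m_o\in K_1,\qquad p_3\in D_3,\qquad p_e\in Z_e\quad(e\ge4),$$
and that it is transverse. For transversality, assign three independent covectors to the half-edges at each trivalent vertex, and a covector that is nonzero on $K_1$ to the half of $4$ at $o$. Use those of each edge as a basis of the conormal space of its sphere or disc. For uniqueness, first fix the ends of the edge $3$. A solution that differs from the base configuration at exactly $k\ge1$ vertices has $3k$ parameters, and more than $3k/2$ edges meet these vertices. So there is none after a generic small move of the $Z_e$ fixing their base points. Uniqueness follows by compactness when $D_3$ is small enough.

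These properties survive small perturbations. Generically, the configurations of $\Gamma_0$ with $p_e\in Z_e$ for all $e\ge3$ form a closed curve, along which $m_o$ traces a cycle $\gamma$ in $B_o$. Replacing $Z_3$ by $D_3$ gives a $2$-chain of $B_o$ bounded by $\pm\gamma$. Thus $lk(K_1,\gamma)=\pm1$ and $lk(K_2,\gamma)=0$.

\medskip\noindent\emph{The variation.}
Lift the balls to $\tilde M$ and lift the spheres accordingly; then multiply $Z_3$ by $t$. Consider the systems obtained by adding $\delta Z_e$ to $H_e$ for $e$ in a subset of $\{3,\dots,3n\}$. They have the same boundaries, and by Subsection~\ref{subtrans} we may assume that they are all in general position. In the alternating sum of the values of $\mathcal L$ on these systems, the graphs with a loop labelled $e\ge3$ cancel, and each edge $e\ge3$ is constrained by $Z_e$ alone.

In a remaining solution, one edge $i\in\{1,2\}$ is a loop. Let $j$ be the other one. The number of half-edges in each ball is a multiple of three, and $K_2$ misses $B_o$. These facts force the graph to be $\Gamma_0$ with the loop $i$ joined to $o$ by the edge $j$. Let $\mathcal D$ be this diagram, with bead $\JD$ on the loop, $t$ on the edge $3$ and $1$ elsewhere.

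Up to sign, the coefficient of $\mathcal D$ is the intersection of $K_i\times\gamma$ with the projection of $H_j$. It equals $\pm lk(K_i,\gamma)$, because $K_i\times\gamma$ is homologous to that multiple of a fibre of $ST(M)$. Reversing $j$, or exchanging two vertex labels, changes both the sign of this intersection and the orientation of the graph. So all the labellings with $i=1$ contribute equally, and the alternating sum is a nonzero multiple of $\mathcal D$.

\medskip\noindent\emph{The diagram is nonzero.}
Let $t$ act on $\RR^3$ as a rotation through an angle $\vartheta$ such that $\delta(e^{i\vartheta})\ne0$. Put the determinant at each vertex of a diagram and contract along the edges, using the beads as matrices. This respects all the relations of $\CA^h_n(\delta)$. In $\mathcal D$, the loop gives $\pm2\,\mathrm{Im}\,\JD(e^{i\vartheta})$ times the unit vector of the axis, and each double edge gives $\pm2$ times the identity. So the value of $\mathcal D$ is
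$$\pm2^{n+1}\sin\vartheta\ \mathrm{Im}\,\JD(e^{i\vartheta}).$$
The function $\JD$ is nonzero and purely imaginary on the unit circle, so this value is nonzero for a generic $\vartheta$. Hence $\mathcal L$ is not constant.\qed

\end{document}
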